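\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\E}{\mathbb E}
\newcommand{\fL}{\mathbf L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\pt}{\mathsf t}
\newcommand{\Es}{E_{\rm s}}

\begin{document}

\title{The Exact Decoupling Exponent in Vector-Valued $L_p$-Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mojahedian, Beigi, Gohari, Yassaee and Aref bounded, in the vector-valued $(1,\alpha)$-norm with $1\le\alpha\le2$, the correlation that survives a random unitary followed by a completely positive map. We strengthen their decoupling theorem and prove a matching converse. This gives a single-letter formula for the exact exponent, for every state, every map and every $\alpha\in[1,2]$. The formula involves the partial transposes of the state and of the Choi operator of the map. For $\alpha=1$ it determines the random coding exponent of decoupling in trace distance through an arbitrary channel, extending a recent result for the partial trace. In particular, the exponent of Cheng, Dupuis and Gao is not tight in general: the true exponent can exceed it by a factor arbitrarily close to two, and never by more. We also determine the one-shot error in trace distance up to a universal constant factor.
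\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we find the exact exponential rate of the decoupling error
\begin{align}\label{eq:Delta}
\Delta_\alpha(\rho,\Phi)=\E_U\Big\|\Phi\big(U_A\rho_{BA}U_A^\dagger\big)-\rho_B\otimes\Phi(I_A/d_A)\Big\|_{(1,\alpha)},\qquad 1\le\alpha\le2 .
\end{align}
Here $\rho_{BA}$ is a bipartite state, $U_A$ is a Haar random unitary, $\Phi$ is a completely positive map from $A$ to $A_0$, and $\|\cdot\|_{(1,\alpha)}$ is a vector-valued norm, equal to the trace norm when $\alpha=1$. Let $\omega$ be the normalized Choi operator of $\Phi$. We show that, unless the error vanishes identically, $\Delta_\alpha(\rho^{\otimes n},\Phi^{\otimes n})^{1/n}$ converges to
\begin{align}\label{eq:Q}
Q_\alpha(\rho,\Phi)=\inf_{1\le\beta\le2}\ \min\Big\{\|\rho_{BA}\|_{(1,\beta)}\,\|\omega_{A_0A'}\|_{[\alpha,\beta]},\ \ \|\rho^\pt_{BA}\|_{(1,\beta)}\,\|\omega^\pt_{A_0A'}\|_{[\alpha,\beta]}\Big\}.
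\end{align}
In this formula $\pt$ is the partial transpose on $A$ or on its copy $A'$. The $[\alpha,\beta]$-norm is the vector-valued norm in which the subsystem with the smaller index is placed first.

The quantity~\eqref{eq:Delta} comes from~\cite{MBGYA}. There the measure $W_\alpha(A|B)=\|\rho_{BA}-\rho_B\otimes I_A/d_A\|_{(1,\alpha)}$ is introduced, and the main theorem states that if $\Phi(I_A/d_A)=I_{A_0}/d_{A_0}$, then
\begin{align}\label{eq:old}
\Delta_\alpha(\rho,\Phi)\le 2^{\frac2\alpha-1}\Big(\frac{\gamma-d_A/d_{A_0}}{d_A^2-1}\Big)^{\frac1{\alpha'}}W_\alpha(A|B),
\end{align}
where $\gamma=d_A^2\tr\omega^2$ and $1/\alpha+1/\alpha'=1$. If $\Phi$ is also trace preserving, the left hand side is the average of $W_\alpha(A_0|B)$. Our result is the form of~\eqref{eq:old} with the optimal exponent, and it needs no assumption on $\Phi(I_A)$.

Most other work on decoupling concerns $\alpha=1$. The one-shot theorem of~\cite{DBWR14} was extended to R\'enyi orders in $(1,2]$ by Sharma~\cite{Sharma} and Dupuis~\cite{Dupuis}, and a bound in terms of a measured smooth entropy is given in~\cite{RT}. For a general channel, the best exponent we know of is the one obtained by Cheng, Dupuis and Gao~\cite{CDG} in terms of sandwiched conditional entropies,
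\begin{align}\label{eq:Es}
\Es=\max_{1\le\beta\le2}\frac1{\beta'}\Big(H_\beta(A|B)_\rho+H_\beta(A'|A_0)_\omega\Big).
\end{align}
Matching converses are recent. Cheng, Gao, Li and Qiu~\cite{CGLQ} proved that $\Es$ is exact when $\Phi$ is a partial trace. They, and also Regula and Cheng~\cite{RC}, proved the corresponding statement for privacy amplification. For partial trace decoupling in relative entropy see~\cite{BCY}.

These results suggest that $\Es$ might be exact for all channels, but this is false. For $\alpha=1$ the first term of~\eqref{eq:Q} gives $\Es$, and the second term can be strictly better, already for a separable state and a measurement of a qubit. We show that the true exponent lies between $\Es$ and $2\Es$, and that both constants are optimal. The partial transpose also appears in the one-shot setting. We prove that $\Delta_1$ is within a universal factor of a semidefinite program in which both the test operator and its partial transpose are bounded. This is an analogue, for decoupling through any channel, of the one-shot theorem of~\cite{RC} on hashing.

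Our upper bound is proved by complex interpolation, following~\cite{MBGYA,Dupuis,CDG}. Most of the work is in the converse. We first replace the Haar unitary by two independent Gaussian matrices. A lower bound then follows from any test operator that remains bounded under certain rearrangements of its indices. Each choice of $\beta$, in either term of~\eqref{eq:Q}, yields a test that is bounded under some of these rearrangements. The two families of tests join into one path, and a tensor product of two neighboring tests on this path is bounded under all of them.

Section~\ref{sec:norms} fixes notation. Section~\ref{sec:error} develops basic properties of the decoupling error. The main theorems are stated and proved in Section~\ref{sec:main}, and Section~\ref{sec:trace} is devoted to the trace distance. The standard results that we use are stated in the appendices.

\section{Vector-valued $L_p$ norms}\label{sec:norms}

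All Hilbert spaces are finite dimensional and have fixed orthonormal bases. We write $\fL(X)$ for the operators on $\cH_X$, $d_X=\dim\cH_X$, and $p'$ for the H\"older conjugate of $p$. Logarithms are in base two, and identity operators and identity maps are often omitted.

Let $1\le p\le q\le\infty$ and $1/r=1/p-1/q$. The $(p,q)$-norm of $M\in\fL(XZ)$ is~\cite{Pisier,DJKR}
\begin{align}\label{eq:norm}
\|M_{XZ}\|_{(p,q)}=\inf_{\sigma_X,\tau_X}\big\|\sigma_X^{-\frac1{2r}}M\tau_X^{-\frac1{2r}}\big\|_q
=\inf_{M=(a\otimes I_Z)\,y\,(b\otimes I_Z)^\dagger}\|a\|_{2r}\,\|y\|_q\,\|b\|_{2r}.
\end{align}
The first infimum is over positive definite density matrices, and in the second one $a,b$ may be rectangular. For $p=q$ this is the Schatten norm. For a state, $\log\|\rho_{BA}\|_{(1,\beta)}=-H_\beta(A|B)_\rho/\beta'$, where $H_\beta$ is the sandwiched conditional R\'enyi entropy optimized over the state on $B$. For arbitrary $p,q\ge1$ we put
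\[
\|M_{XZ}\|_{[p,q]}=\begin{cases}\|M_{XZ}\|_{(p,q)}&p\le q,\\ \|M_{ZX}\|_{(q,p)}&p\ge q.\end{cases}
\]
Thus $p$ always belongs to $X$ and $q$ to $Z$. Choosing product states in~\eqref{eq:norm} gives
\begin{align}\label{eq:submult}
\|M^{\otimes n}\|_{[p,q]}\le\|M\|_{[p,q]}^n .
\end{align}

\subsection{Flattenings}

Let $T$ be an operator on several subsystems, and let $\cI,\cJ$ be two sets of these subsystems. Rearrange the entries of $T$ so that the row indices of the subsystems in $\cI$ become column indices, and the column indices of the subsystems in $\cJ$ become row indices. We call the resulting matrix a \emph{flattening} of $T$ and denote its operator norm by $\|T\|_{\cI,\cJ}$. For example,
\[
\|T\|_{\emptyset,\emptyset}=\|T\|_\infty,\qquad \|T\|^2_{\cI,\emptyset}=\|\tr_\cI TT^\dagger\|_\infty,\qquad \|T\|^2_{\emptyset,\cJ}=\|\tr_\cJ T^\dagger T\|_\infty,
\]
and $\|T\|_{\cI,\cI}$ is the operator norm of a partial transpose. These norms are multiplicative under tensor products. For a subsystem $Z$, let
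\[
m_Z=\mathbf 1[Z\in\cI]+\mathbf 1[Z\in\cJ]\in\{0,1,2\}
\]
be the number of its indices that are moved. A flattening of the partial transpose of $T$ on $Z$ is a flattening of $T$ with $m_Z$ replaced by $2-m_Z$ and with no change on the other subsystems.

\begin{lemma}\label{lem:flat}
If $T=LSL^\dagger$, then $\|T\|_{\cI,\cJ}\le\|\tr_\cI LL^\dagger\|_\infty^{1/2}\,\|S\|_\infty\,\|\tr_\cJ LL^\dagger\|_\infty^{1/2}$.
\end{lemma}

\begin{proof}
Let $i$ and $j$ run over the product bases of $\cI$ and $\cJ$, and put $L_i=(\bra i\otimes I)L$ and $\tilde L_j=(\bra j\otimes I)L$. The flattening is
\[
\sum_{i,j}\ket j\bra i\otimes L_iS\tilde L_j^\dagger=\Big(\sum_iI_\cJ\otimes\bra i\otimes L_i\Big)\big(I_\cJ\otimes I_\cI\otimes S\big)\Big(\sum_j\ket j\otimes I_\cI\otimes\tilde L_j^\dagger\Big).
\]
The outer factors have squared norms $\|\sum_iL_iL_i^\dagger\|_\infty$ and $\|\sum_j\tilde L_j\tilde L_j^\dagger\|_\infty$.
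\end{proof}

For $\alpha\le2$, three flattenings control the dual of the $(1,\alpha)$-norm.

\begin{lemma}\label{lem:dual}
For $1\le\alpha\le2$ and $T,M\in\fL(XZ)$ we have
\[
|\tr T^\dagger M|\le\|T\|_{\emptyset,\emptyset}^{1-2/\alpha'}\,\|T\|_{Z,\emptyset}^{1/\alpha'}\,\|T\|_{\emptyset,Z}^{1/\alpha'}\,\|M_{XZ}\|_{(1,\alpha)}.
\]
\end{lemma}

\begin{proof}
By interpolation (Appendix~\ref{app:int}), applied to the functional $M\mapsto\tr T^\dagger M$, only $\alpha=1$ and $\alpha=2$ need to be checked. The first case is H\"older's inequality. In the second, for density matrices $\sigma_X,\tau_X$ we have $|\tr T^\dagger M|\le\|\sigma^{1/4}T\tau^{1/4}\|_2\,\|\sigma^{-1/4}M\tau^{-1/4}\|_2$ and
\[
\|\sigma^{1/4}T\tau^{1/4}\|_2^2=\tr\big[T^\dagger\sigma^{1/2}T\tau^{1/2}\big]\le\|\sigma^{1/2}T\|_2\,\|T\tau^{1/2}\|_2\le\|T\|_{Z,\emptyset}\,\|T\|_{\emptyset,Z}.\qedhere
\]
\end{proof}

\section{The decoupling error}\label{sec:error}

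From now on $d=d_A\ge2$. Definition~\eqref{eq:Delta} makes sense for any operator $\rho\in\fL(BA)$, with $\rho_B=\tr_A\rho$, and any linear map $\Phi:\fL(A)\to\fL(A_0)$. The Choi operator of $\Phi$ is
\[
\omega_{A_0A'}=\frac1d\sum_{k,l}\Phi(\ket k\bra l)\otimes\ket k\bra l ,
\]
so that $\omega_{A_0}=\Phi(I/d)$. We also need the centered operators
\[
\rho^\circ=\rho-\rho_B\otimes I_A/d,\qquad \omega^\circ=\omega-\omega_{A_0}\otimes I_{A'}/d .
\]
The latter is the Choi operator of $\Phi^\circ(x)=\Phi(x)-\tr(x)\,\omega_{A_0}$. We have $\tr_A\rho^\circ=0$, $\Phi^\circ(I)=0$, and
\begin{align}\label{eq:center}
\Phi(U\rho U^\dagger)-\rho_B\otimes\omega_{A_0}=\Phi^\circ(U\rho^\circ U^\dagger).
\end{align}
In particular $\Delta_\alpha(\rho,\Phi)=\Delta_\alpha(\rho^\circ,\Phi^\circ)$.

As in~\cite{CDG}, we treat the state and the map jointly. Put $D=AA'$, $Y=\rho\otimes\omega$ and $Y^\circ=\rho^\circ\otimes\omega^\circ$. We regard a matrix $g\in\fL(A)$ as a vector in $\cH_D$, with coordinates $g_a=\bra kg\ket i$ for $a=(i,k)$. For $T=\sum_{a,b}T_{ab}\otimes\ket a\bra b\in\fL(BA_0D)$ and $g,h\in\fL(A)$ define
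\[
T(g,h)=\sum_{a,b}g_a\bar h_b\,T_{ab}\in\fL(BA_0).
\]
Expanding in the bases gives
\begin{align}\label{eq:chaos}
\Phi(g\rho h^\dagger)=d\,Y(g,h),\qquad \Phi^\circ(g\rho^\circ h^\dagger)=d\,Y^\circ(g,h).
\end{align}

The following second moment bound is from~\cite{CDG}. We include a short proof.

\begin{lemma}\label{lem:L2}
For every $T\in\fL(BA_0D)$ we have $\E_U[d\,T(U,U)]=\tr_DT$ and
\[
\E_U\big\|d\,T(U,U)-\tr_DT\big\|_2^2\le\frac{d^2}{d^2-1}\|T\|_2^2 .
\]
\end{lemma}

\begin{proof}
The mean follows from $\E\, U_a\bar U_b=\delta_{ab}/d$. Let $\{e_\mu\}$ be an orthonormal basis of $\fL(A)$ with $e_0=I/\sqrt d$, and write $T=\sum x_{\mu\nu}\otimes e_\mu\otimes\bar e_\nu$. Then $T(U,U)=\sum x_{\mu\nu}\tr[e_\nu^\dagger Ue_\mu U^\dagger]$. The terms with $\mu=0$ or $\nu=0$ do not depend on $U$. The other traces are the matrix coefficients of an irreducible representation of dimension $d^2-1$. By Schur orthogonality they are orthogonal, with mean zero and second moment $1/(d^2-1)$.
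\end{proof}

We next pass from unitaries to Gaussian matrices. By a \emph{Gaussian matrix} we mean a $d\times d$ matrix of independent standard complex Gaussian entries. For expressions that are linear in $U$, such comparisons go back to Marcus and Pisier~\cite{MP}. Our expression is quadratic, and the centering is essential.

\begin{proposition}\label{prop:gauss}
Let $g,h$ be independent Gaussian matrices. For every norm on $\fL(BA_0)$,
\[
\E\|Y^\circ(g,h)\|\le45\,\E_U\|\Phi^\circ(U\rho^\circ U^\dagger)\|.
\]
\end{proposition}

\begin{proof}
Denote the expectation on the right by $\Delta$, and let $\Ad_g(x)=gxg^\dagger$. For a linear map $\Lambda$ on $\fL(A)$ put
\[
\nu(\Lambda)=\E_{V,W}\big\|\Phi^\circ\circ\Ad_V\circ\Lambda\circ\Ad_W(\rho^\circ)\big\|,
\]
where $V,W$ are independent Haar unitaries. This is a seminorm. It is unchanged when $\Lambda$ is composed on either side with a unitary conjugation, and it is at most $\Delta$ on averages of unitary conjugations. Since $\tr_A\rho^\circ=0$ and $\Phi^\circ(I)=0$, it vanishes on every map that sends traceless matrices to multiples of $I$.

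Let $P$ be a projection of rank $0<k<d$, and let $P^\perp=I-P$. Consider
\[
\Lambda_1(x)=PxP+\tr(P^\perp x)\frac{P^\perp}{d-k},\qquad \Lambda_2(x)=\tr(Px)\frac Pk+\tr(P^\perp x)\frac{P^\perp}{d-k}.
\]
The first map is the average of $\Ad_U$ over the unitaries that fix the range of $P$ pointwise, and the second is the average over the unitaries that commute with $P$. For traceless $x$ we have
\[
\Lambda_1(x)-\frac kd\Lambda_2(x)=PxP-\frac{\tr(Px)}dI .
\]
Hence $\nu(\Ad_P)\le2\Delta$. This bound clearly holds for $P=0$ and $P=I$ as well.

Now let $s$ be diagonal with entries $s_i\in[0,1]$. Take random diagonal matrices $\xi,\eta$ with independent entries, where $\xi_i\in\{0,1\}$ has mean $s_i$, and $\eta_i\in\{0,\pm1\}$ has mean zero and variance $4s_i(1-s_i)$. Evaluating on matrix units shows that
\[
\Ad_s=\E\Ad_\xi-\tfrac14\E\Ad_\eta .
\]
Both $\xi$ and $\eta$ are products of a unitary and a projection, so $\nu(\Ad_s)\le\frac52\Delta$. By the singular value decomposition, $\nu(\Ad_g)\le\frac52\|g\|_\infty^2\Delta$ for every matrix $g$.

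If $g$ is Gaussian, then $VgW$ has the same law as $g$. So~\eqref{eq:chaos} and~\eqref{eq:ginibre} give
\[
\E\|Y^\circ(g,g)\|=\frac1d\,\E\,\nu(\Ad_g)\le\frac{45}2\Delta .
\]
Finally, $Y^\circ(g,h)=\frac14\sum_{z^4=1}z\,Y^\circ(g+zh,g+zh)$, and each $g+zh$ is distributed as $\sqrt2g$. Therefore $\E\|Y^\circ(g,h)\|\le2\,\E\|Y^\circ(g,g)\|$.
\end{proof}

\section{A sharp decoupling theorem}\label{sec:main}

We start with the one-shot upper bound.

\begin{theorem}\label{thm:upper}
Let $\rho\in\fL(BA)$ be an arbitrary operator, and let $\Phi:\fL(A)\to\fL(A_0)$ be an arbitrary linear map with Choi operator $\omega$. For all $\alpha,\beta\in[1,2]$,
\[
\Delta_\alpha(\rho,\Phi)\le c_\beta\min\Big\{\|\rho_{BA}\|_{(1,\beta)}\|\omega_{A_0A'}\|_{[\alpha,\beta]},\ \|\rho^\pt_{BA}\|_{(1,\beta)}\|\omega^\pt_{A_0A'}\|_{[\alpha,\beta]}\Big\},
\]
where $c_\beta=2^{\frac2\beta-1}\big(\frac{d^2}{d^2-1}\big)^{1/\beta'}\le2$.
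\end{theorem}

Our main result is that the exponent of this bound is always the correct one.

\begin{theorem}\label{thm:main}
Let $\rho_{BA}$ be a state, let $\Phi:\fL(A)\to\fL(A_0)$ be a nonzero completely positive map, and let $1\le\alpha\le2$. Let $Q_\alpha=Q_\alpha(\rho,\Phi)$ be given by~\eqref{eq:Q}. Then for all $n\ge2$,
\[
2^{-K\sqrt n}\,\|\rho^\circ\|_2\,\|\omega^\circ\|_2\;Q_\alpha^{\,n-1}\ \le\ \Delta_\alpha(\rho^{\otimes n},\Phi^{\otimes n})\ \le\ 2\,Q_\alpha^{\,n},
\]
where the unitary is Haar distributed on $\cH_A^{\otimes n}$ and $K$ depends only on $d_A,d_B,d_{A_0}$. In particular, if $\rho^\circ\ne0$ and $\omega^\circ\ne0$, then
\[
\lim_{n\to\infty}-\frac1n\log\Delta_\alpha(\rho^{\otimes n},\Phi^{\otimes n})=-\log Q_\alpha .
\]
\end{theorem}

If $\rho^\circ=0$ or $\omega^\circ=0$, the error is zero for every $n$ by~\eqref{eq:center}. So all cases are covered.

\begin{remark}
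Suppose that $\omega_{A_0}=I/d_{A_0}$. Then $\gamma-d/d_{A_0}=d^2\|\omega^\circ\|_2^2$, and~\eqref{eq:old} reads $\Delta_\alpha\le c_\alpha\|\omega^\circ\|_2^{2/\alpha'}W_\alpha(A|B)$. Theorem~\ref{thm:upper}, applied to $\rho^\circ$ and $\Phi^\circ$ with $\beta=\alpha$, gives
\[
\Delta_\alpha\le c_\alpha\|\omega^\circ\|_\alpha W_\alpha(A|B).
\]
Since $\|\omega^\circ\|_\alpha\le2^{2/\alpha-1}\|\omega^\circ\|_2^{2/\alpha'}$, this recovers~\eqref{eq:old} up to a factor of at most two. For $1<\alpha<2$ we have $\|\omega\|_\alpha<\|\omega\|_2^{2/\alpha'}$ unless $\omega$ is proportional to a projection. So even the choice $\beta=\alpha$ improves the exponent of~\eqref{eq:old} in general.
\end{remark}

The converse rests on two lemmas. The first one turns an operator with bounded flattenings into a lower bound on the error.

\begin{lemma}\label{lem:witness}
Let $1\le\alpha\le2$, $\lambda>0$ and $\kappa\in\mathbb R$. Suppose that a Hermitian $T\in\fL(BA_0D)$ satisfies
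\[
\|T\|_{\cI,\cJ}\le\lambda\,2^{\kappa(m_{A_0}/2-1/\alpha')}\qquad\text{for all }\cI,\cJ\subseteq\{A_0,D\}.
\]
Then $\tr(TY^\circ)\le C\lambda\log(d_Bd_{A_0}d_D)\,\Delta_\alpha(\rho,\Phi)$, where $C$ is a universal constant.
\end{lemma}

\begin{proof}
Put $N=d_Bd_{A_0}d_D$, and let $g,h$ be independent Gaussian matrices. The variables $g_a\bar h_b$ are orthonormal, so
\begin{align}\label{eq:pair}
\tr(TY^\circ)=\E\tr\big[T(g,h)^\dagger\,Y^\circ(g,h)\big].
\end{align}
Fix $\cI_0,\cJ_0\subseteq\{A_0\}$. Apply the matrix Khintchine inequality~\eqref{eq:khintchine} to the corresponding flattening of $T(g,h)$, first in $g$ and then in $\bar h$. Each of the indices $a,b$ becomes a row index or a column index. The four resulting matrices are the flattenings of $T$ with $\cI\in\{\cI_0,\cI_0\cup\{D\}\}$ and $\cJ\in\{\cJ_0,\cJ_0\cup\{D\}\}$. All matrices involved have at most $N^2$ rows and columns. Thus
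\begin{align}\label{eq:Tmoment}
\big(\E\|T(g,h)\|_{\cI_0,\cJ_0}^2\big)^{1/2}\le C_1(\log N)\,\lambda\,2^{\kappa(m_{A_0}/2-1/\alpha')} .
\end{align}
Next apply Kahane's inequality~\eqref{eq:kahane} in $g$, and then in $\bar h$ with the norm $\E_g\|\cdot\|_{(1,\alpha)}$. Together with Proposition~\ref{prop:gauss}, this gives
\begin{align}\label{eq:Ymoment}
\big(\E\|Y^\circ(g,h)\|_{(1,\alpha)}^2\big)^{1/2}\le C_2\,\E\|Y^\circ(g,h)\|_{(1,\alpha)}\le45\,C_2\,\Delta_\alpha(\rho,\Phi).
\end{align}
Now bound the trace in~\eqref{eq:pair} by Lemma~\ref{lem:dual}, and use H\"older's inequality with~\eqref{eq:Tmoment} and~\eqref{eq:Ymoment}. The three flattenings in Lemma~\ref{lem:dual} have $m_{A_0}=0,1,1$ and weights $1-2/\alpha',\,1/\alpha',\,1/\alpha'$. The weighted average of $m_{A_0}/2$ is $1/\alpha'$, so $\kappa$ cancels.
\end{proof}

The second lemma produces tests whose flattening norms are bounded by exponentials of an affine function of the numbers $m_X,m_Z$. We need it for Hermitian operators that are not positive, because it will be applied to partial transposes.

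\begin{lemma}\label{lem:test}
Let $M\in\fL(XZ)$ be Hermitian and nonzero, and let $p,q\in[1,2]$. There are real numbers $\kappa_X,\kappa_Z$ of modulus at most $\log(d_Xd_Z)$, and Hermitian operators $T_n\in\fL(X^nZ^n)$ for $n\ge1$, such that
\begin{align}
\tr(T_nM^{\otimes n})&\ge\tfrac12\|M_{XZ}\|_{[p,q]}^n,\label{eq:test1}\\
\log\|T_n\|_{\cI,\cJ}&\le n\kappa_X\Big(\frac{m_X}2-\frac1{p'}\Big)+n\kappa_Z\Big(\frac{m_Z}2-\frac1{q'}\Big)+K_0\sqrt n\label{eq:test2}
\end{align}
for all $\cI,\cJ\subseteq\{X^n,Z^n\}$. Here $m_X,m_Z$ refer to $X^n,Z^n$, and $K_0$ depends only on $d_Xd_Z$.
\end{lemma}

\begin{proof}
The statement is symmetric in $(X,p)$ and $(Z,q)$, so assume $p\le q$ and put $1/r=1/p-1/q$. Powers of positive operators are taken on their supports. We first find a density matrix $\sigma_X$, a number $\mu\ge\|M\|_{(p,q)}$ and a Hermitian $\hat M$ such that
\begin{align}\label{eq:fixed}
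\sigma^{-\frac1{2r}}M\sigma^{-\frac1{2r}}=\mu\hat M,\qquad \tau:=|\hat M|^q\ \text{ is a state},\qquad \tr_Z\tau=\sigma .
\end{align}
For positive $M$ and $p=1$, this is the known fixed point equation for the optimal state in the sandwiched conditional entropy~\cite{HT}.

If $p=q$, take $\mu=\|M\|_q$, $\hat M=M/\mu$ and $\sigma=\tr_Z\tau$. Suppose that $p<q$. Let $\mathcal K$ be the support of $\tr_ZM^2$, so that $M$ is supported on $\mathcal K\otimes\cH_Z$. We minimize $\phi(\sigma)=\|\sigma^{-1/2r}M\sigma^{-1/2r}\|_q$ over density matrices with support $\mathcal K$. If $v\in\mathcal K$ is a unit eigenvector of $\sigma$ with eigenvalue $\epsilon$, then $q\le2$ and $\sigma\le I$ imply
\[
\phi(\sigma)\ge\epsilon^{-1/2r}\bra v\tr_ZM^2\ket v^{1/2}.
\]
So $\phi$ tends to infinity at the boundary, and it has a minimizer $\sigma$. Let $\mu=\phi(\sigma)$, which is at least $\|M\|_{(p,q)}$ by~\eqref{eq:norm}, and define $\hat M$ and $\tau$ as in~\eqref{eq:fixed}. By polar decomposition and scaling, $\|aMa^\dagger\|_q\|a^{-1}\|_{2r}^2\ge\mu$ for every invertible $a$ on $\mathcal K$. For $a=e^{xN}\sigma^{-1/2r}$, with $N$ Hermitian on $\mathcal K$ and $x$ real, this says
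\[
\big\|e^{xN}\hat Me^{xN}\big\|_q\;\big\|e^{-xN}\sigma^{1/r}e^{-xN}\big\|_r\ge1,
\]
with equality at $x=0$. Since $q,r>1$, the left hand side is differentiable, and its derivative at $x=0$ is $2\tr(N\tau)-2\tr(N\sigma)$. This must vanish for all $N$, which proves~\eqref{eq:fixed}.

Let $H$ denote the von Neumann entropy, and put $\kappa_X=H(\sigma)$ and $\kappa_Z=H(\tau)-H(\sigma)$. Write $\sigma_n,\tau_n,\hat M_n$ for the $n$-th tensor powers. Let $P$ be the spectral projection of $\sigma_n$ onto the eigenvalues within a factor $2^\delta$ of $2^{-nH(\sigma)}$, and let $\Pi$ be that of $\tau_n$ onto the eigenvalues within a factor $2^\delta$ of $2^{-nH(\tau)}$. By Chebyshev's inequality we can take $\delta=K_0\sqrt n/3$, with $K_0$ depending only on $d_Xd_Z$, so that $\tr P\sigma_n\ge0.99$ and $\tr\Pi\tau_n\ge0.99$. Define
\[
T_n=LSL^\dagger,\qquad L=\sigma_n^{-1/2r}P\,\Pi,\qquad S=\operatorname{sgn}(\hat M_n)\,\tau_n^{1/q'}\,\Pi .
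\]

We have $\tr(T_nM^{\otimes n})=\mu^n\tr(SP\hat M_nP)$, as well as $\tr(S\hat M_n)=\tr\Pi\tau_n\ge0.99$ and $\|S\|_{q'}\le1$. Moreover,
\[
\|\hat M_n-P\hat M_nP\|_q\le2\big\|(I-P)\tau_n^{1/q}\big\|_q\le2\big\|(I-P)\tau_n^{1/2}\big\|_2\le0.2 .
\]
The second inequality is H\"older's inequality for $\tau_n^{1/q}=\tau_n^{1/2}\tau_n^{1/q-1/2}$, and the third uses $\tr_Z\tau=\sigma$. Thus $\tr(T_nM^{\otimes n})\ge0.79\,\mu^n$, which gives~\eqref{eq:test1}.

For~\eqref{eq:test2}, let $w=2^{(n\kappa_X+\delta)/r}$, so that $\sigma_n^{-1/r}P\le wP$. From $\Pi\le I$ and from $\Pi\le2^{nH(\tau)+\delta}\tau_n$ we get, respectively,
\[
LL^\dagger\le w\,P\otimes I,\qquad \tr_{Z^n}LL^\dagger\le w\,2^{n(\kappa_X+\kappa_Z)+\delta}\,\sigma_nP .
\]
We also have $\tr P\le2^{n\kappa_X+\delta}$ and $\|\sigma_nP\|_\infty\le2^{-n\kappa_X+\delta}$. So for $\cI=\emptyset,\{X^n\},\{Z^n\},\{X^n,Z^n\}$, the norm $\|\tr_\cI LL^\dagger\|_\infty$ is at most $w2^{2\delta}$ times $1,\,2^{n\kappa_X},\,2^{n\kappa_Z},\,2^{n(\kappa_X+\kappa_Z)}$, respectively. Finally, $\log\|S\|_\infty\le(\delta-n\kappa_X-n\kappa_Z)/q'$. Lemma~\ref{lem:flat} now yields
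\[
\log\|T_n\|_{\cI,\cJ}\le\frac{n\kappa_X}r-\frac{n(\kappa_X+\kappa_Z)}{q'}+\frac n2\big(\kappa_Xm_X+\kappa_Zm_Z\big)+3\delta .
\]
This is~\eqref{eq:test2}, since $1/r=1/q'-1/p'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We first observe that the second bound follows from the first. The map $\tilde\Phi(x)=\Phi(x^\pt)$ has Choi operator $\omega^\pt$, and $\Phi(U\rho U^\dagger)=\tilde\Phi(\bar U\rho^\pt\bar U^\dagger)$. Since $\bar U$ is Haar distributed, $\Delta_\alpha(\rho,\Phi)=\Delta_\alpha(\rho^\pt,\tilde\Phi)$.

For the first bound, consider the bilinear map
\[
\Xi(\rho,\omega)(U)=\Phi(U\rho U^\dagger)-\rho_B\otimes\omega_{A_0}.
\]
We estimate its norm for $\beta=1$ and $\beta=2$, and then interpolate.

Let $\beta=1$. The second term of $\Xi$ is the mean of the first, so it suffices to show that
\begin{align}\label{eq:beta1}
\E_U\|\Phi(U\rho U^\dagger)\|_{(1,\alpha)}\le\|\rho\|_1\,\|\omega_{A'A_0}\|_{(1,\alpha)}.
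\end{align}
By the singular value decomposition we may assume that $\rho=\ket x\bra z$ with unit vectors $x,z$. Write $x=\sum_ix_i\otimes\ket i$, and define $V_x:\cH_{A'}\to\cH_B$ by $V_x\ket k=\sqrt d\sum_i\bra kU\ket i\,x_i$. Define $V_z$ in the same way. Then
\[
\Phi(U\rho U^\dagger)=V_x\,\omega\,V_z^\dagger,\qquad \E\,V_x^\dagger V_x=\E\,V_z^\dagger V_z=I .
\]
For $\alpha=1$ we may also assume that $\omega=\ket v\bra w$, and then~\eqref{eq:beta1} is the Cauchy--Schwarz inequality $\E\|V_xv\|\,\|V_zw\|\le\|v\|\,\|w\|$. For $\alpha=\infty$, a factorization $\omega=ayb^\dagger$ as in~\eqref{eq:norm} bounds the left hand side of~\eqref{eq:beta1} by
\[
\E\|V_xa\|_2\,\|y\|_\infty\,\|V_zb\|_2\le\|a\|_2\,\|y\|_\infty\,\|b\|_2 .
\]
Interpolation gives~\eqref{eq:beta1} for all $\alpha\ge1$.

Let $\beta=2$, $\alpha\in[1,2]$ and $1/r=1/\alpha-1/2$. Take positive definite density matrices $\sigma_B,\tau_B,\xi_{A_0},\eta_{A_0}$. For every $M\in\fL(BA_0)$, H\"older's inequality with the factors $(\sigma\otimes\xi)^{1/2r}$ and $(\tau\otimes\eta)^{1/2r}$ gives
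\[
\|M\|_{(1,\alpha)}\le\big\|\sigma^{-\frac1{2\alpha'}}M\tau^{-\frac1{2\alpha'}}\big\|_\alpha\le\big\|(\sigma^{-\frac14}\otimes\xi^{-\frac1{2r}})M(\tau^{-\frac14}\otimes\eta^{-\frac1{2r}})\big\|_2 .
\]
For $M=\Xi(\rho,\omega)(U)$, the last operator is $\Xi(\hat\rho,\hat\omega)(U)$, where $\hat\rho=\sigma^{-1/4}\rho\tau^{-1/4}$ and $\hat\omega=\xi^{-1/2r}\omega\eta^{-1/2r}$. By~\eqref{eq:chaos} and Lemma~\ref{lem:L2}, $\Delta_\alpha\le c_2\|\hat\rho\|_2\|\hat\omega\|_2$. Taking the infimum over the four density matrices proves the case $\beta=2$.

Now let $1<\beta<2$ and $\theta=2/\beta'$, so that $1/\beta=(1-\theta)+\theta/2$ and $c_\beta=c_1^{1-\theta}c_2^\theta$. If $\alpha\le\beta$, choose $\alpha_1\in[1,2]$ with $1/\alpha=(1-\theta)+\theta/\alpha_1$, and interpolate between the parameter pairs $(1,1)$ and $(\alpha_1,2)$. At both ends $\omega$ is normed in the order $A_0A'$. If $\alpha\ge\beta$, choose $\alpha_0\in[1,2]$ with $1/\alpha=(1-\theta)/\alpha_0+\theta/2$, and interpolate between $(\alpha_0,1)$ and $(2,2)$. At both ends $\omega$ is then normed in the order $A'A_0$. In either case the bilinear interpolation theorem of Appendix~\ref{app:int} completes the proof.
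\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound follows from Theorem~\ref{thm:upper} and~\eqref{eq:submult}. We prove the lower bound for $n+1$ copies, where $n\ge1$. Below, $K_1,K_2$ depend only on the dimensions, and flattenings move only the blocks $A_0^n$ and $D^n$.

\medskip\noindent\emph{Step 1: a path of tests.}
We claim that for each $t\in[0,1]$ there are real numbers $s(t),\kappa(t)$ with $|s(t)|\le K_1$, and Hermitian operators $T_n(t)$, such that
\begin{align}
\tr\big(T_n(t)\,Y^{\otimes n}\big)&\ge\tfrac14Q_\alpha^n,\label{eq:path1}\\
\log\|T_n(t)\|_{\cI,\cJ}&\le n\,s(t)\Big(\frac{m_D}2-t\Big)+n\,\kappa(t)\Big(\frac{m_{A_0}}2-\frac1{\alpha'}\Big)+K_1\sqrt n .\label{eq:path2}
\end{align}
For $t\le1/2$, define $\beta$ by $1/\beta'=t$. Apply Lemma~\ref{lem:test} to $\rho_{BA}$ with $(p,q)=(1,\beta)$, and to $\omega_{A_0A'}$ with $(p,q)=(\alpha,\beta)$. Let $T_n(t)$ be the tensor product of the two tests. The term of~\eqref{eq:test2} that belongs to $B$ vanishes, because $m_B=0$ and $1/p'=0$. So the claim holds with $s(t)=\kappa_A+\kappa_{A'}$ and $\kappa(t)=\kappa_{A_0}$.

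For $t>1/2$, define $\beta$ by $1/\beta=t$. Carry out the same construction for $\rho^\pt$ and $\omega^\pt$, and let $T_n(t)$ be the partial transpose on $D^n$ of the resulting test. Transposing both factors preserves the trace of a product, so~\eqref{eq:path1} holds. Since
\[
\frac{2-m_D}2-\frac1{\beta'}=-\Big(\frac{m_D}2-t\Big),
\]
inequality~\eqref{eq:path2} holds with $s(t)=-(\kappa_A+\kappa_{A'})$. We also set $T_0(t)=1$.

\medskip\noindent\emph{Step 2: removing the dependence on $m_D$.}
We construct a Hermitian $T$ on $n$ copies, and $\kappa\in\mathbb R$, with
\begin{align}\label{eq:balanced}
\tr(TY^{\otimes n})\ge\tfrac1{16}Q_\alpha^n,\qquad \log\|T\|_{\cI,\cJ}\le\kappa\Big(\frac{m_{A_0}}2-\frac1{\alpha'}\Big)+K_2\sqrt n .
\end{align}
If $s(0)\le0$, take $T=T_n(0)$, and if $s(1)\ge0$, take $T=T_n(1)$. In both cases the first term of~\eqref{eq:path2} is nonpositive, as $0\le m_D/2\le1$.

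Otherwise $s(0)>0>s(1)$. Then there are consecutive points $t_1$ and $t_2=t_1+1/n$ of the grid $\{0,1/n,\dots,1\}$ with $s(t_1)>0\ge s(t_2)$. No continuity of $s$ is needed for this. As $k$ runs from $0$ to $n$, the number
\[
z_k=k\,s(t_1)+(n-k)\,s(t_2)
\]
passes from a nonpositive to a positive value in steps of size at most $2K_1$. Choose $k$ with $|z_k|\le2K_1$, and put $T=T_k(t_1)\otimes T_{n-k}(t_2)$. The first terms of~\eqref{eq:path2} for the two factors add up to
\[
z_k\Big(\frac{m_D}2-t_1\Big)-\frac{n-k}n\,s(t_2)\le3K_1 .
\]
So~\eqref{eq:balanced} holds with $\kappa=k\kappa(t_1)+(n-k)\kappa(t_2)$ and $K_2=5K_1$.

\medskip\noindent\emph{Step 3: centering.}
On $n+1$ copies we use the test $Y^\circ\otimes T$, where $Y^\circ=\rho^\circ\otimes\omega^\circ$ acts on the first copy. The centered operator of the $(n+1)$-copy problem is $(\rho^{\otimes(n+1)})^\circ\otimes(\omega^{\otimes(n+1)})^\circ$. It differs from $Y^{\otimes(n+1)}$ by three terms, each of which acts as the identity on the first copy of $A$ or of $A'$. These terms are orthogonal to the test, because $\tr_AY^\circ=\tr_{A'}Y^\circ=0$. Therefore
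\[
\tr\Big[(Y^\circ\otimes T)\big((\rho^{\otimes(n+1)})^\circ\otimes(\omega^{\otimes(n+1)})^\circ\big)\Big]=\tr(Y^\circ Y)\,\tr(TY^{\otimes n})\ge\tfrac1{16}\|Y^\circ\|_2^2\,Q_\alpha^n .
\]
We may assume $Y^\circ\ne0$. Every flattening of $Y^\circ$ has norm at most $\|Y^\circ\|_2$, so Lemma~\ref{lem:witness} applies with $\lambda=\|Y^\circ\|_2\,2^{K_2\sqrt n}$. It gives
\[
\Delta_\alpha\big(\rho^{\otimes(n+1)},\Phi^{\otimes(n+1)}\big)\ge\frac{2^{-K_2\sqrt n}\,\|Y^\circ\|_2\,Q_\alpha^n}{16\,C\,(n+1)\log(d_Bd_{A_0}d^2)} .
\]
Since $\|Y^\circ\|_2=\|\rho^\circ\|_2\|\omega^\circ\|_2$, the theorem follows.
\end{proof}

\begin{remark}
The converse is a statement about the Haar average, and it cannot hold for every individual unitary. If $A$ and $B$ are equal uniformly random bits and $\Phi$ measures in the computational basis, then a Hadamard gate on each copy makes the error zero. The restriction $\alpha\le2$, which is also that of~\cite{MBGYA}, is used in both directions of the proof. We do not determine the exponent for $\alpha>2$.
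\end{remark}

\section{Decoupling in trace distance}\label{sec:trace}

In this section $\alpha=1$, $\rho$ is a state and $\Phi$ is a quantum channel.

\subsection{The random coding exponent}

Assume that $\rho^\circ\ne0$ and $\omega^\circ\ne0$. By Theorem~\ref{thm:main}, the exact exponent of the expected trace distance is $E=-\log Q_1$, that is,
\begin{align}\label{eq:E}
E=\max\Big\{\Es,\ \sup_{1\le\beta\le2}-\log\big(\|\rho^\pt_{BA}\|_{(1,\beta)}\|\omega^\pt_{A_0A'}\|_{(1,\beta)}\big)\Big\},
\end{align}
where $\Es$ is the exponent~\eqref{eq:Es} of~\cite{CDG}. The next corollary limits the effect of the second term.

\begin{corollary}\label{cor:compare}
The following statements hold.
\begin{itemize}
\item[{\rm(i)}] If the maximum in~\eqref{eq:Es} is attained at some $\beta<2$, then $E=\Es$.
\item[{\rm(ii)}] In all cases $\Es\le E\le2\Es$.
\end{itemize}
\end{corollary}

The proof uses an inequality of Hausdorff--Young type for the partial transpose.

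\begin{lemma}\label{lem:HY}
For $1\le\beta\le2$ and $M\in\fL(BA)$ we have $\|M^\pt_{BA}\|_{(1,\beta')}\le\|M_{BA}\|_{(1,\beta)}$.
\end{lemma}

\begin{proof}
For $\beta=2$ equality holds, since transposing $A$ preserves the $2$-norm and commutes with multiplication by operators on $B$. For $\beta=1$ it suffices to take $M=\ket x\bra z$, with $x=\sum_ix_i\otimes\ket i$ and $z=\sum_iz_i\otimes\ket i$. Then $M^\pt=aFb^\dagger$, where $F$ is the swap operator, $a\ket i=x_i$ and $b\ket i=z_i$. By~\eqref{eq:norm}, $\|M^\pt\|_{(1,\infty)}\le\|a\|_2\|b\|_2=\|M\|_1$. Interpolation gives the remaining cases.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:compare}]
For $t=1/\beta'\in[0,1]$ let $f(t)=\log(\|\rho\|_{(1,\beta)}\|\omega\|_{(1,\beta)})$, and define $\tilde f(t)$ in the same way from $\rho^\pt$ and $\omega^\pt$. The function $f$ is convex by interpolation, $f(0)=0$, and $\Es=-\min_{[0,1/2]}f\ge0$. Lemma~\ref{lem:HY}, applied to $\rho^\pt$ and $\omega^\pt$, gives $\tilde f(t)\ge f(1-t)$ for $t\le1/2$. Hence
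\[
\Es\le E\le-\inf_{[0,1]}f .
\]
In case (i), $f$ has a local minimum at a point of $[0,1/2)$, which by convexity is a global minimum. For (ii), convexity and $f(0)=0$ give $f(t)\ge2t\,f(1/2)\ge-2\Es$ for $t\ge1/2$.
\end{proof}

The following example shows that $E$ can be larger than $\Es$, and that the factor two cannot be lowered.

\begin{example}\label{ex:spin}
Let $A$ be a qubit, and let $\Phi$ be the measurement in the computational basis. Then $\omega^\pt=\omega$ and $\|\omega\|_{(1,\beta)}=1$ for all $\beta$. Let $B$ be a spin $j$, of dimension $k=2j+1\ge2$. Let $W=\sum_{i=1}^3J_i\otimes\sigma_i$, where $J_i$ are the spin operators of $B$ and $\sigma_i$ are the Pauli matrices. The eigenvalues of $W$ are $j$, with multiplicity $k+1$, and $-(j+1)$, with multiplicity $k-1$. Take
\[
\rho_{BA}=\frac{(j+1)I+W}{k(k+1)},
\]
the maximally mixed state on the subspace of total spin $j+\frac12$. It is separable, being a mixture of products of aligned spin coherent states.

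We have $\rho_B=I/k$, so $H_\beta(A|B)\le H(A|B)=\log\frac{k+1}k$. The choice $\sigma_B=\tau_B=I/k$ in~\eqref{eq:norm} shows that equality holds. Thus
\[
\Es=\frac12\log\Big(1+\frac1k\Big).
\]
Transposing the qubit and conjugating by $\sigma_2$ turns $W$ into $-W$. So $\rho^\pt$ has the eigenvalue $\frac1{k(k+1)}$ with multiplicity $k+1$, and the eigenvalue $\frac1k$ with multiplicity $k-1$. The same choice of $\sigma_B,\tau_B$ now gives
\[
E\ge-\frac1\beta\log\Big(1-\frac{1-(k+1)^{1-\beta}}k\Big),\qquad1\le\beta\le2 .
\]
For $k=15$ and $\beta=3/2$ we find $E\ge\frac23\log\frac{20}{19}>0.049$, whereas $\Es=\frac12\log\frac{16}{15}<0.047$. For fixed $\beta>1$, the ratio of this lower bound to $\Es$ tends to $2/\beta$ as $k\to\infty$. Together with Corollary~\ref{cor:compare}, this shows that $E/\Es\to2$.
\end{example}

\subsection{The one-shot error}

Without any product structure, the trace distance is still determined up to a constant factor. Consider the semidefinite program
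\[
\Sigma(\rho,\Phi)=\max\Big\{\tr\big[T(\rho^\circ\otimes\omega^\circ)\big]:\ T=T^\dagger,\ \ \|T\|_\infty\le1,\ \ \|T^\pt\|_\infty\le1,\ \ \tr_DT^2\le I_{BA_0}\Big\},
\]
where $T\in\fL(BA_0D)$ and the transpose is taken on $D=AA'$.

\begin{theorem}\label{thm:oneshot}
For every state $\rho_{BA}$ and every channel $\Phi$,
\[
\tfrac1{90}\,\Sigma(\rho,\Phi)\le\Delta_1(\rho,\Phi)\le2\,\Sigma(\rho,\Phi).
\]
\end{theorem}

The lower bound combines Proposition~\ref{prop:gauss} with a Khintchine inequality for products of two Gaussian variables. Such iterated inequalities in trace norm go back to Haagerup and Pisier~\cite{HP}. We prove the one we need by the truncation method of Haagerup and Musat~\cite{HM}, which is also the method of~\cite{RC}.

\begin{proof}
Let $\|T\|_*=\max_{\cI,\cJ\subseteq\{D\}}\|T\|_{\cI,\cJ}$. A Hermitian $T$ is feasible exactly when $\|T\|_*\le1$. This norm is invariant under adjoints, so by taking Hermitian parts we get
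\begin{align}\label{eq:dualSigma}
\operatorname{Re}\tr(T^\dagger Y^\circ)\le\|T\|_*\,\Sigma\qquad\text{for every }T .
\end{align}

For the upper bound, let $F(U)$ be the sign of the Hermitian operator~\eqref{eq:center}, and let $F_0=F-\E F$. Then $\|F_0\|_\infty\le2$ and $\E F_0^2\le I$. Let $u\in\cH_D$ have coordinates $u_a=\sqrt d\,\bar U_a$, so that $\E\ket u\bra u=I$ and $\bra uZ\ket u=d\,Z(U,U)$ for all $Z\in\fL(BA_0D)$. Put
\[
T=\E\big[F_0\otimes\ket u\bra u\big].
\]
Since~\eqref{eq:center} has mean zero, $\tr(TY^\circ)=\Delta_1$. We have $-2I\le T\le2I$, and the same holds for $T^\pt=\E[F_0\otimes\ket{\bar u}\bra{\bar u}]$. For a unit vector $v\in\cH_{BA_0}$ let $Z=T(\ket v\bra v\otimes I_D)$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:L2},
\[
\|Z\|_2^2=\tr(TZ)=\E\tr\Big[\ket v\bra vF_0\big(d\,Z(U,U)-\tr_DZ\big)\Big]\le\sqrt{4/3}\,\|Z\|_2 .
\]
Thus $\bra v\tr_DT^2\ket v=\|Z\|_2^2\le4/3$. So $T/2$ is feasible and $\Delta_1\le2\Sigma$.

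For the lower bound, let $T$ be optimal and put $V=\tr_DT^2=\tr_D(T^\pt)^2$. Let $g,h$ be independent Gaussian matrices, and now let $F=T(g,h)$. Write $F=F_1+F_2$, where $F_1$ is obtained from $F$ by replacing each singular value $x$ by $\min\{x,1\}$. Since $(x-1)_+\le x^2/4$, functional calculus gives
\begin{align}\label{eq:trunc}
|F_2|\le\tfrac14F^\dagger F,\quad|F_2^\dagger|\le\tfrac14FF^\dagger,\quad F_2^\dagger F_2\le\tfrac1{16}(F^\dagger F)^2,\quad F_2F_2^\dagger\le\tfrac1{16}(FF^\dagger)^2 .
\end{align}
Define $R\in\fL(BA_0D)$ by $R_{ab}=\E[\bar g_ah_bF_2]$. By~\eqref{eq:pair} and~\eqref{eq:dualSigma},
\[
\Sigma=\E\tr\big[F_1^\dagger Y^\circ(g,h)\big]+\tr(R^\dagger Y^\circ)\le\E\|Y^\circ(g,h)\|_1+\|R\|_*\,\Sigma .
\]
In view of Proposition~\ref{prop:gauss}, it remains to prove that $\|R\|_*\le1/2$.

There are two Wick pairings for $g$ and two for $h$ in the fourth moment of $F$, and they give
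\[
\E(FF^\dagger)^2=V^2+\tr_D(TVT)+\tr_DT^4+\tr_D(T^\pt)^4\le4I .
\]
By Bessel's inequality and~\eqref{eq:trunc}, $\tr_DRR^\dagger\le\E F_2F_2^\dagger\le I/4$. Since $F^\dagger=T(h,g)$ has the same law as $F$, we also get $\tr_DR^\dagger R\le I/4$.

Next take unit vectors $\xi=\sum_a\xi_a\otimes\ket a$ and $\eta=\sum_b\eta_b\otimes\ket b$, and put $\xi_g=\sum_ag_a\xi_a$ and $\eta_h=\sum_bh_b\eta_b$. Then $\bra\xi R\ket\eta=\E\bra{\xi_g}F_2\ket{\eta_h}$. The polar decomposition of $F_2$, the Cauchy--Schwarz inequality and~\eqref{eq:trunc} yield
\[
|\bra\xi R\ket\eta|\le\tfrac14\big(\E\|F^\dagger\xi_g\|^2\big)^{1/2}\big(\E\|F\eta_h\|^2\big)^{1/2}.
\]
By Wick's formula again, $\E\|F\eta_h\|^2=\|T\eta\|^2+\bra\eta V\otimes I\ket\eta\le2$, and likewise $\E\|F^\dagger\xi_g\|^2\le2$. Hence $\|R\|_\infty\le1/2$. Finally, $F=T^\pt(\bar h,\bar g)$, and the same argument for this representation gives $\|R^\pt\|_\infty\le1/2$.
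\end{proof}

\begin{remark}
The constraint on $T^\pt$ cannot be dropped. Without it, only the flattenings with $m_D\le1$ are constrained. The proof of Theorem~\ref{thm:main} can then be run on $t\in[0,1/2]$, with a grid of step $1/(2n)$ and with $T=T_n(1/2)$ when $s(1/2)\ge0$. It shows that the relaxed program for $n$ copies has value at least $2^{-n\Es-O(\sqrt n)}$. In Example~\ref{ex:spin} with $k=15$, this is exponentially larger than the error.
\end{remark}

\appendix

\section{Interpolation}\label{app:int}

Write $[X_0,X_1]_\theta$ for the complex interpolation space of two Banach spaces. We use three standard facts.
\begin{itemize}
\item[(a)] On $\fL(XZ)$, interpolating the $(p_0,q_0)$-norm and the $(p_1,q_1)$-norm gives exactly the $(p,q)$-norm, where $1/p=(1-\theta)/p_0+\theta/p_1$ and $1/q=(1-\theta)/q_0+\theta/q_1$~\cite{Pisier}.
\item[(b)] For vector-valued integrable functions, $[L_1(X_0),L_1(X_1)]_\theta=L_1([X_0,X_1]_\theta)$ with equal norms~\cite[Theorem 5.1.2]{BL}.
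\item[(c)] If a bilinear map has norm at most $t_i$ from $X_i\times Y_i$ to $Z_i$ for $i=0,1$, then it has norm at most $t_0^{1-\theta}t_1^\theta$ from $[X_0,X_1]_\theta\times[Y_0,Y_1]_\theta$ to $[Z_0,Z_1]_\theta$~\cite[Theorem 4.4.1]{BL}.
\end{itemize}
Fact (c) contains the Riesz--Thorin theorem for linear maps. With (a), it also shows that $\log\|M\|_{(1,q)}$ is convex in $1/q$.

\section{Gaussian inequalities}\label{app:gauss}

Let $g_a$ be independent standard complex Gaussian variables, so that $\E|g_a|^2=1$. Below, $C$ is a universal constant. The first two results are usually stated for real Gaussians, and the complex versions follow by separating real and imaginary parts.

Kahane's inequality~\cite[Corollary 3.2]{LT} states that for vectors $x_a$ in any normed space,
\begin{align}\label{eq:kahane}
\Big(\E\Big\|\sum_ag_ax_a\Big\|^2\Big)^{1/2}\le C\,\E\Big\|\sum_ag_ax_a\Big\| .
\end{align}
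The matrix Khintchine inequality (see~\cite{LP} and~\cite[Section 4.1]{Tropp}) states that for $N_1\times N_2$ matrices $S_a$,
\begin{align}\label{eq:khintchine}
\E\Big\|\sum_ag_aS_a\Big\|_\infty^2\le C\log(N_1+N_2)\Big(\Big\|\sum_a\bra a\otimes S_a\Big\|_\infty^2+\Big\|\sum_a\ket a\otimes S_a\Big\|_\infty^2\Big).
\end{align}
Finally, a real $d\times d$ matrix with independent standard Gaussian entries has expected operator norm at most $2\sqrt d$~\cite{DS}. A complex Gaussian matrix $g$ therefore has $\E\|g\|_\infty\le2\sqrt{2d}$. The variance of $\|g\|_\infty$ is at most $1/2$ by the Gaussian Poincar\'e inequality, so
\begin{align}\label{eq:ginibre}
\E\|g\|_\infty^2\le9d .
\end{align}

\begin{thebibliography}{99}

\bibitem{MBGYA}
M.~M. Mojahedian, S.~Beigi, A.~Gohari, M.~H. Yassaee, and M.~R. Aref, ``A correlation measure based on vector-valued $L_p$-norms,'' arXiv:1805.08026, 2018.

\bibitem{DBWR14}
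F.~Dupuis, M.~Berta, J.~Wullschleger, and R.~Renner, ``One-shot decoupling,'' \emph{Communications in Mathematical Physics}, vol.~328, pp.~251--284, 2014.

\bibitem{Sharma}
N.~Sharma, ``Random coding exponents galore via decoupling,'' arXiv:1504.07075, 2015.

\bibitem{Dupuis}
F.~Dupuis, ``Privacy amplification and decoupling without smoothing,'' \emph{IEEE Transactions on Information Theory}, vol.~69, no.~12, 2023.

\bibitem{RT}
B.~Regula and M.~Tomamichel, ``Rethinking quantum smooth entropies: Tight one-shot analysis of quantum privacy amplification,'' arXiv:2603.04493, 2026.

\bibitem{CDG}
H.-C. Cheng, F.~Dupuis, and L.~Gao, ``Joint state-channel decoupling and one-shot quantum coding theorem,'' arXiv:2409.15149, 2024.

\bibitem{CGLQ}
H.-C. Cheng, L.~Gao, S.-B. Li, and H.~Qiu, ``Exponential analysis for trace-distance errors in quantum information theory,'' arXiv:2611.34468, 2026.

\bibitem{RC}
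B.~Regula and H.-C. Cheng, ``Sharp one-shot bounds and optimal exponents of universal randomness extraction,'' arXiv:2611.33270, 2026.

\bibitem{BCY}
M.~Berta, H.-C. Cheng, and Y.~Yao, ``Tight any-shot quantum decoupling,'' arXiv:2602.17430, 2026.

\bibitem{Pisier}
G.~Pisier, \emph{Non-commutative Vector Valued $L_p$-spaces and Completely $p$-summing Maps}, Ast\'erisque, vol.~247, 1998.

\bibitem{DJKR}
I.~Devetak, M.~Junge, C.~King, and M.~B. Ruskai, ``Multiplicativity of completely bounded $p$-norms implies a new additivity result,'' \emph{Communications in Mathematical Physics}, vol.~266, pp.~37--63, 2006.

\bibitem{MP}
M.~B. Marcus and G.~Pisier, \emph{Random Fourier Series with Applications to Harmonic Analysis}. Princeton University Press, 1981.

\bibitem{HT}
M.~Hayashi and M.~Tomamichel, ``Correlation detection and an operational interpretation of the R\'enyi mutual information,'' \emph{Journal of Mathematical Physics}, vol.~57, 102201, 2016.

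\bibitem{HP}
U.~Haagerup and G.~Pisier, ``Bounded linear operators between $C^*$-algebras,'' \emph{Duke Mathematical Journal}, vol.~71, pp.~889--925, 1993.

\bibitem{HM}
U.~Haagerup and M.~Musat, ``On the best constants in noncommutative Khintchine-type inequalities,'' \emph{Journal of Functional Analysis}, vol.~250, pp.~588--624, 2007.

\bibitem{BL}
J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation Spaces: An Introduction}. Springer, 1976.

\bibitem{LT}
M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem{LP}
F.~Lust-Piquard, ``In\'egalit\'es de Khintchine dans $C_p$ $(1<p<\infty)$,'' \emph{Comptes Rendus de l'Acad\'emie des Sciences, S\'erie I}, vol.~303, pp.~289--292, 1986.

\bibitem{Tropp}
J.~A. Tropp, ``An introduction to matrix concentration inequalities,'' \emph{Foundations and Trends in Machine Learning}, vol.~8, pp.~1--230, 2015.

\bibitem{DS}
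K.~R. Davidson and S.~J. Szarek, ``Local operator theory, random matrices and Banach spaces,'' in \emph{Handbook of the Geometry of Banach Spaces}, vol.~1. North-Holland, 2001, pp.~317--366.

\end{thebibliography}

\end{document}
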